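# Birationally rigid Fano threefold hypersurfaces without tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cheltsov and Park that every quasi-smooth terminal Fano threefold hypersurface of index one is birationally rigid. The proof does not use the list of the 95 families.

## 1. Introduction

### 1.1. Birational rigidity and Main Theorem

We work over $\mathbb C$. A Fano variety of Picard rank one with terminal $\mathbb Q$-factorial singularities is *birationally rigid* if every Mori fibre space birational to it is isomorphic to it.

The first example, the smooth quartic threefold, goes back to Iskovskikh and Manin [IM]. Quartics form the first of the 95 families of weighted hypersurfaces of Fletcher and Reid [IF]. Corti, Pukhlikov and Reid [CPR] proved that a general member of each family is birationally rigid, and Cheltsov and Park [CP] removed the generality assumption. As usual, weighted hypersurfaces are taken to be well formed.

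**Main Theorem** (Cheltsov–Park). *A quasi-smooth hypersurface $X\subset\mathbb P(1,a_1,a_2,a_3,a_4)$ of degree $d=\sum a_i$ with terminal singularities is birationally rigid.*

The proof in [CP] is the only one we know of. It examines each singular point of each family, with further subcases according to which coefficients of the equation vanish. Ahmadinezhad and Zucconi [AZ] introduced a method based on Cox rings, also applied family by family, for the analogous problem in codimension two. Okada [Ok] recently gave a complete proof in that setting by the traditional methods.

Here we treat all singular points together, through the order of vanishing of one coordinate along the Kawamata blow up. Inequalities replace the tables, and only one system of weights needs individual attention at a singular point.

The overall scheme, the isolation of smooth points, the degree bound for curves, and the quadratic and elliptic involutions are due to [CPR]. The involutions in Propositions 4.3 and 4.6 were discovered in [CP], which also uses inversion of adjunction along a line as we do in Section 2.1. Lemma 3.1 is an elementary form of the idea of [AZ], and Lemma 2.1 is a relative of Pukhlikov's multiplicity bound [Pu]. The new ingredients are:

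- Lemma 3.2, which replaces the intersection matrices computed in [CP];
- untwisting arguments that do not need to decide whether an involution is biregular;
- the reduction in Section 5.

### 1.2. How to prove Main Theorem

Put $A=-K_X=\mathcal O_X(1)$ and let $\mathcal M\subset|nA|$ be a mobile linear system. We quote three general results.

**Theorem 1.1** (Noether–Fano inequality, [Co95, Theorem 4.2]). *Let $X\dashrightarrow U$ be a birational map to a Mori fibre space $U\to Z$. Let $\mathcal M$ be the transform of a very ample complete linear system $|-\mu K_U+D|$, where $D$ is the pull-back of an ample divisor on $Z$. If $(X,\frac1n\mathcal M)$ is canonical, the map is an isomorphism.*

**Theorem 1.2** ([Ka, Lemma 7]). *Let $p$ be a terminal point of type $\frac1r(1,s,r-s)$, and let $E$ be the exceptional divisor of the blow up of $p$ with these weights. If $(X,\frac1n\mathcal M)$ is not canonical in any neighbourhood of $p$, then $\operatorname{ord}_E\mathcal M>n/r$.*

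**Theorem 1.3** ([Co00, Theorem 3.1, Corollary 3.4] and inversion of adjunction [KM, Theorem 5.50]). *Let a smooth point $p$ be a non-canonical center of $(X,\frac1n\mathcal M)$.*

1. *General members of $\mathcal M$ satisfy $\operatorname{mult}_p(M_1\cdot M_2)>4n^2$.*
2. *Let $p\in L\subset H$ be germs of a smooth curve and a smooth surface. Write $\mathcal M|_H=qL+\mathcal L$ with $L$ not fixed in $\mathcal L$, and suppose $q\le n$. Then $(\mathcal L\cdot L)_p>n$. If $\mathcal L$ is mobile, then also $(\mathcal L^2)_p>4n(n-q)$.*

Suppose that $(X,\frac1n\mathcal M)$ is not canonical.

**Step 1.** Section 2 shows that no non-canonical center lies in the smooth locus. Hence the inequality of Theorem 1.2 holds at some singular point $p$.

**Step 2.** Section 3 gives conditions under which this inequality is impossible (*excluding*). Section 4 gives conditions under which a birational involution of $X$ lowers $n$ (*untwisting*).

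**Step 3.** Section 5 shows that one of these conditions always holds.

### 1.3. Notations

The coordinates $x_0,\dots,x_4$ have weights $1=a_0\le a_1\le\dots\le a_4$, so that $A^3=d/(a_1a_2a_3a_4)$. The equation of $X$ is $F$, and $R=\mathbb C[x_0,\dots,x_4]/(F)$. A *form* is a homogeneous element of $R$ or of a weighted polynomial ring. We write $\mu\in F$ if the monomial $\mu$ occurs in $F$.

We use the following standard facts.

**(F1)** By quasi-smoothness, for each $i$ we have $x_i^l\in F$ or $x_i^lx_j\in F$ for some $j$ and some $l\ge2$. In particular $2a_i\le d$.

**(F2)** Terminal threefold singularities are isolated. Hence no three weights have a common factor, and if two weights have one, then $F$ contains a monomial in those two coordinates.

**(F3)** The ring $R$ is factorial [SGA2, XI.3.14]. In particular, every coordinate is a prime element of $R$.

**(F4)** If $N$ forms of degrees $d_i$ have an isolated common zero in $\mathbb P(w_0,\dots,w_N)$ with stabilizer of order $r$, their intersection multiplicity in the orbifold chart is at most $r\prod d_i/\prod w_i$. For a monomial valuation $v$ with positive weights,
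$$\dim\mathbb C[[y,z]]/(f_1,f_2)\ge \frac{v(f_1)v(f_2)}{v(y)v(z)}.$$

## 2. Smooth points and curves

**Lemma 2.1.** *Let $C\subset X$ be an irreducible curve whose ideal $I$ in the polynomial ring is generated by three forms. If a nonzero $f\in R_n$ has multiplicity $q$ along $C$, then $f\in I^qR$. In particular $q\le n$.*

*Proof.* Write $I=(g_1,g_2,g_3)$ and $F=\sum g_iP_i$, and put $\Lambda=R/IR$. By quasi-smoothness, the $P_i$ have no common zero on $\operatorname{Spec}\Lambda$ outside the vertex.

The ring $\Lambda[s_1,s_2,s_3]/(\sum P_is_i)$ is Cohen–Macaulay of dimension 4. Its spectrum is a vector bundle over the complement of the vertex, and the fibre over the vertex has dimension at most 3. So this ring is a domain. It surjects onto the 4-dimensional ring $\operatorname{gr}_IR$, which is therefore a domain too. Hence the powers of $IR$ coincide with its symbolic powers. ∎

### 2.1. Excluding smooth points

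**Theorem 2.2.** *A smooth point $p$ is not a non-canonical center of $(X,\frac1n\mathcal M)$.*

*Proof.* Suppose it is. If $p$ is an isolated common zero on $X$ of forms of degree at most $s$, then $\operatorname{mult}_pC\le sA\cdot C$ for every curve $C$. Theorem 1.3(1) then gives
$$sA^3>4.\tag{2.1}$$
Let $x_j$ be the first coordinate that does not vanish at $p$. For suitable constants $\lambda_i$, the forms $x_i$ ($i<j$) and $x_i^{a_j}-\lambda_ix_j^{a_i}$ ($i>j$) isolate $p$.

If $d=2a_4$, then $x_4^2\in F$ and the last of these forms can be omitted. We may take $s=a_2a_3$, so $sA^3\le2$, contrary to (2.1). Hence $a_4<a_1+a_2+a_3$.

We postpone the quintic in $\mathbb P(1,1,1,1,2)$. In all other cases $d\le4a_1a_3$. This is clear if $a_1\ge2$. If $a_1=1$, it can fail only when $a_2=a_3$ and $a_4=2a_3$, and then $a_3=1$ by (F2).

So (2.1) fails for $s=a_2a_4$. It follows that $p$ lies on $L=\{x_0=x_1=x_2=0\}$ and that $L\subset X$. Taking $s=a_3a_4$, we get
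$$d>4a_1a_2.\tag{2.2}$$
Thus $X$ is not a quartic, so $a_3\ge2$. Also $\gcd(a_3,a_4)=1$ by (F2).

Let $\sum_{i\le2}x_iP_i(x_3,x_4)$ be the part of $F$ that is linear in $x_0,x_1,x_2$. Let $f$ define a general member of $\mathcal M$, with multiplicity $q$ along $L$. By Lemma 2.1, $q\le n$ and $f$ has a representative whose lowest part $f_q$ in $x_0,x_1,x_2$ has order $q$.

The normal vectors to $L$ in $X$ are the cross products $\xi=\eta\times(P_0,P_1,P_2)$ with $\eta\in\mathbb C^3$. Hence $f_q(\xi)$ is a nonzero polynomial in $\eta$. Its coefficients are forms in $x_3,x_4$ of degree at most
$$n+q(d-1-a_1)\le n(a_2+a_3+a_4).$$
For general $\eta$, apply Theorem 1.3(2) to a surface germ that contains $L$ and is tangent to $\xi$. It shows that $f_q(\xi)$ vanishes at $p$ to order greater than $n$, and therefore so do its coefficients. Since $p$ has trivial stabilizer, a nonzero binary form with this property has degree greater than $na_3a_4$. Thus $a_3a_4<a_2+a_3+a_4$. This forces $(a_2,a_3,a_4)=(2,2,3)$, which contradicts (2.2).

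For the quintic we follow [CPR]. After a linear change of coordinates, $p\in L$, and then $L\subset X$ by (2.1). A general $H\in|A|$ containing $L$ is a K3 surface with one node, which lies on $L$, so $L^2=-\frac32$. Write $\mathcal M|_H=qL+\mathcal L$. Then $\mathcal L$ is mobile and $q\le n$ by Lemma 2.1. Therefore
$$\mathcal L^2=\tfrac52n^2-nq-\tfrac32q^2=\tfrac12(n-q)(5n+3q)\le4n(n-q),$$
contrary to Theorem 1.3(2). ∎

### 2.2. Excluding curves

**Theorem 2.3.** *A curve $C$ in the smooth locus of $X$ is not a non-canonical center of $(X,\frac1n\mathcal M)$.*

*Proof.* Otherwise $\mu=\frac1n\operatorname{mult}_C\mathcal M>1$. Intersecting two members of $\mathcal M$ shows that the positive integer $A\cdot C$ is less than $A^3$. The inequality $A^3>1$ and (F1) leave the weights
$$(a_1,a_2,a_3,a_4)=(1,1,1,1),\ (1,1,1,2),\ (1,1,1,3),\ (1,1,2,2),\ (1,1,2,3).$$
Let $\rho$ be the number of coordinates of weight 1. In each case $A^3\le\rho-1$, so $A\cdot C\le\rho-2$.

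If two independent forms of degree 1 vanish on $C$, then $C$ lies in a weighted plane and is a complete intersection. This contradicts Lemma 2.1.

Otherwise these forms span a subspace of $H^0(C,A)$ of dimension at least $A\cdot C+1$. They therefore embed $C$ as a rational normal curve of degree $\rho-2$, and the other coordinates restrict to polynomials in them. Again $C$ is a complete intersection, unless it is a twisted cubic on a quartic. In that case $2A-E$ is nef on the blow up of $C$, whereas
$$(2A-E)(A-\mu E)^2=8-6\mu-5\mu^2<0.$$
This contradicts the mobility of $\mathcal M$. ∎

## 3. Singular points

### 3.1. Cyclic quotient singular points

Let $p$ be a singular point of index $r$. By (F2), at most two coordinates are nonzero at $p$. After a change of coordinates there are two possibilities.

- *Edge point.* The two coordinates that are nonzero at $p$ have weights $re_1,re_2$, with $e_1,e_2\ge2$ coprime. Here $r\mid d$, and the other three coordinates $x,y,z$ are orbifold coordinates at $p$.
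- *Vertex.* Only one coordinate $u$, of weight $r$, is nonzero at $p$. Among the coordinates $t$ with $u^kt\in F$ for some $k$, choose one of largest weight $e$. Then $d=kr+e$, and the other three coordinates $x,y,z$ are orbifold coordinates at $p$. We scale $F$ so that $u^kt$ has coefficient 1.

Let $a,b,c$ be the weights of $x,y,z$. Write $a=a'r+\bar a$ with $0<\bar a<r$, and similarly for $b$ and $c$. By the terminal lemma [Re, Section 5], these residues are prime to $r$ and two of them add up to $r$. Since $a+b+c\equiv1\pmod r$, we get
$$\bar a+\bar b+\bar c=r+1,\qquad\text{and at a vertex}\qquad k=2+a'+b'+c'.$$
Order the coordinates so that
$$\bar a/a\ \ge\ \beta:=\bar b/b\ \ge\ \gamma:=\bar c/c.$$
At an edge point, or at a vertex with $e\ge2$, one of $x,y,z$ has weight 1. We then take $a=1$, so that $\bar b+\bar c=r$.

Let $v$ be the monomial valuation of $\widehat{\mathcal O}=\mathbb C[[x,y,z]]$ with weights $\bar a,\bar b,\bar c$. Thus $v=r\operatorname{ord}_E$, and $v(f)\equiv\deg f\pmod r$ for every nonzero form $f\in R$. Let $M\subset R_n$ be the space of forms defining $\mathcal M$. The inequality of Theorem 1.2 reads
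$$v(f)>n\quad\text{for all }f\in M.\tag{3.1}$$
We say that $p$ is *excluded* if (3.1) is impossible. Since $\mathcal M$ is mobile, it is enough that $v(f)\le\deg f$ for all forms not divisible by one fixed coordinate.

Now let $p$ be a vertex. Solving $F=0$ for $t$ embeds $R$ in $\mathbb C[u^{\pm1}][[x,y,z]]$. Put $v(u)=0$, and let $\operatorname{in}(f)$ be the part of lowest weight in the expansion of $f$. For a form $f$ put
$$\delta(f)=\frac{\deg f-v(f)}r,$$
and for any element of $R$ take the maximum over its homogeneous components. Then $-\delta$ is a valuation, and $\delta$ takes the values $1,a',b',c'$ on $u,x,y,z$. Condition (3.1) says that $\delta<0$ on $M$.

Subtract from $t$ the finitely many terms of its expansion in which $u$ has a non-negative exponent. This is a change of coordinates. Since $e$ was chosen maximal, it removes all terms linear in $x,y,z$. Put
$$m=v(t).$$
Any term of $\operatorname{in}(t)$ now gives a monomial $N$ in $x,y,z$ such that
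$$v(N)=m,\qquad \deg N\ge e+r,\qquad N\text{ is a product of at least two variables}.\tag{3.2}$$
Finally, write $F=F_0+F_1+\cdots$, where $F_j$ collects the monomials with $v=m+jr$. Then
$$F_0=u^k\bigl(t-\operatorname{in}(t)\bigr).$$
If $m=e$, then $e\ge2$ by (3.2), so $a=1$. In this case $\delta(t)=0$, and the monomials of $F_j$ have $\delta=k-j$.

### 3.2. Excluding singular points

**Lemma 3.1.** *Let $p$ be a vertex, and write $F_0=u^iQ$ with $u\nmid Q$. Then $p$ is excluded in each of the following cases:*

1. *$i=0$;*
2. *$m=e$, $i\ge1$, and $Q|_{u=0}$ and $F_1|_{u=0}$ are coprime.*

*Proof.* (1) The polynomial $F_0$ is linear in $t$ with coprime coefficients, so it is irreducible. It therefore generates the kernel of the substitution $t\mapsto\operatorname{in}(t)$.

Suppose that a polynomial representing a form $f$ has terms of weight less than $v(f)$. Its lowest part is then a multiple of $F_0$, and the equation $F=0$ lets us replace that part by terms of higher weight. So $f$ has a representative all of whose monomials have weight at least $v(f)$. If $v(f)>\deg f$, each of these monomials contains $t$.

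(2) Introduce a variable $s$ of degree $\deg Q\ge e+r$, and give it weight $e+r$. Then
$$R=\mathbb C[x,y,z,t,u,s]/(Q-s,\ u^is+F_1+F_2+\cdots).$$
The lowest parts of the two relations are $Q$ and $u^is+F_1$. By hypothesis, these two forms and $u$ make a regular sequence. Hence the quotient by the two forms embeds in its localization at $u$, which is $\mathbb C[u^{\pm1},x,y,z]$.

As in (1), every nonzero form $f$ has a representative whose monomials have weight at least $v(f)$. No variable has weight greater than its degree, so $v(f)\le\deg f$. ∎

The next lemma concerns a plane curve through $p$, which may be reducible or non-reduced.

**Lemma 3.2.** *Suppose $a=1$. Let $x'=y$, or let $x'=t$ provided that $m=e$ and $x\nmid\operatorname{in}(t)$. Let $B$ be the polynomial ring in the three coordinates other than $x,x'$. Write $F|_{x=x'=0}=gh$, where $g$ collects the irreducible factors that vanish at $p$. Suppose that a number $\sigma\le1$ has the following properties.*

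*(a) If $\phi\in B$ is a form not divisible by $g$, and $\psi\in\widehat{\mathcal O}$ is congruent to $\phi$ modulo $(x,x')$, then $v(\psi)\le\sigma\deg\phi$.*

*(b) Either $h$ is constant, or $v(w)+\sigma(d-\deg w)\le\deg g$ for $w=x$ and $w=x'$.*

*Then $v(f)\le\deg f$ for every nonzero form $f\in R$.*

*Proof.* Let $\ell=xP_1+x'P_2$, with $P_i\in B$, be the part of $F$ that is linear in $x,x'$. Put $I=(x,x',g)\subset R$, so that $gh\equiv-\ell\pmod{I^2}$.

Let $f\in R_n$ lie in $I^q\setminus I^{q+1}$. Write
$$f\equiv\sum_{j=0}^{\nu}f_jg^j\pmod{I^{q+1}},$$
where $f_j\in B[x,x']$ is a form of degree $n-j\deg g$ whose terms all have order $q-j$ in $x,x'$, and $\nu$ is minimal. Then
$$h^\nu f\equiv\Phi:=\sum_{j=0}^\nu f_j(-\ell)^jh^{\nu-j}\pmod{I^{q+1}}.$$

If $\nu=0$, then $g\nmid\Phi$ by the choice of $q$. If $\nu>0$, minimality gives $f_\nu\not\equiv0\pmod{(g,h)}$, and in particular $h$ is not constant. By quasi-smoothness, $g,h,P_1,P_2$ have no common zero except the origin. As $B/(g,h)$ is Cohen–Macaulay of dimension one, $\ell$ is not a zero divisor in $(B/(g,h))[x,x']$. Hence
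$$\Phi\equiv\pm f_\nu\ell^\nu\not\equiv0\pmod{(g,h)}.$$

In both cases some monomial $\mu_1\mu_2$ in $x,x'$ has a coefficient $\phi\in B$ in $\Phi$ that is not divisible by $g$, where $\deg\mu_1\le n-\nu\deg g$ and $\mu_2$ is a product of $\nu$ variables.

Now we work at $p$, where $h$ is a unit and $I\widehat{\mathcal O}=(x,x')$. The forms $x,\operatorname{in}(x')$ make a regular sequence in $\mathbb C[x,y,z]$, graded by $v$. So this ring is free over $\mathbb C[x,\operatorname{in}(x')]$. Fix a graded complement $W$ to the ideal $(x,\operatorname{in}(x'))$. Each element of $\widehat{\mathcal O}$ then has a unique expansion $\sum\psi_\mu\mu$ in monomials $\mu$ in $x,x'$, with $\psi_\mu$ in the completion of $W$, and its value is $\min v(\psi_\mu\mu)$.

In the expansion of $h^\nu f$, the coefficient of $\mu_1\mu_2$ is congruent to $\phi$ modulo $(x,x')$. By (a),
$$v(f)\le v(\mu_1\mu_2)+\sigma\deg\phi=\bigl[v(\mu_1)+\sigma(n-\nu\deg g-\deg\mu_1)\bigr]+\bigl[v(\mu_2)+\sigma(\nu d-\deg\mu_2)\bigr].$$
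The first bracket is at most $n-\nu\deg g$, because $\sigma\le1$ and $v(\mu_1)\le\deg\mu_1$. The second is at most $\nu\deg g$ by (b). ∎

**Corollary 3.3.** *Suppose $a=1$. Put $e^*=e$ at a vertex and $e^*=re_1e_2$ at an edge point. Then $p$ is excluded if*
$$1+\gamma(d-1)\le e^*\qquad\text{and}\qquad\bar b+\gamma(d-b)\le e^*.$$

*Proof.* Take $x'=y$. In the orbifold chart, the curve $x=y=0$ is smooth at $p$ with parameter $z$. So $g$ is irreducible, and $g|_{z=0}$ is a nonzero binary form vanishing at $p$. Hence $\deg g\ge e^*$.

By (F4), condition (a) holds with $\sigma=\gamma\deg g/e^*$. Multiplying the two hypotheses by $\deg g/e^*\ge1$ gives both inequalities in (b). The first of them implies $\sigma\le1$, since $\deg g\le d$. ∎

**Corollary 3.4.** *Suppose that $p$ is a vertex with $m=e$, and that $F_0$ contains a monomial in $u,z$. Write $F|_{x=t=0}=gh$ as in Lemma 3.2. Let $\sigma$ be the maximum of $\beta$ and the numbers*
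$$\sigma_j=\beta\gamma\,\frac{\deg g_j}{v(g_j)},$$
*where $g_j$ runs over the irreducible factors of $g$. Then $p$ is excluded if $h$ is constant and $\sigma\le1$, or if $h=u$ and $\sigma\le\frac12$.*

*Proof.* Take $x'=t$. Condition (b) holds because $d-e=kr\ge2r$.

For (a), put $g'=\gcd(\phi,g)$ and choose an irreducible factor $g_j$ of $g/g'$. It does not divide $\phi/g'$. We have $\psi|_{x=0}=g'\psi'$ with $\psi'\equiv\phi/g'\pmod{g_j}$. The two inequalities in (F4) give $v(\psi')\le\sigma_j\deg(\phi/g')$. Since $v(g')\le\beta\deg g'$, we get $v(\psi)\le\sigma\deg\phi$. ∎

### 3.3. Untwisting singular points

An involution $\tau$ of $\operatorname{Frac}R$ that commutes with the action of $\mathbb C^*$ induces a birational involution of $X$. We say that $p$ is *untwisted* if, assuming (3.1), there are such an involution and a form $\Theta$ of positive degree with
$$\tau(M)\subset\Theta R.$$
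The transform of $\mathcal M$ then lies in $|n'A|$ with $n'<n$.

We never need to show that $\tau$ is not biregular. If it is biregular, the inclusion simply contradicts the mobility of $\mathcal M$.

## 4. Birational involutions

Throughout this section $p$ is a vertex and (3.1) holds.

### 4.1. Quadratic involution

**Lemma 4.1.** *Let $P\subset P[w]$ be subrings of $\operatorname{Frac}R$, where $w$ has degree two over $\operatorname{Frac}P$ and satisfies $\Theta w^2+\Theta_1w+\Theta_0=0$ with coefficients in $P$. Suppose that $\delta(w)=1$, that $\delta\le0$ on $P$, and that the elements of $P$ with $\delta<0$ are the multiples of $\Theta\ne0$. Then the Galois involution $\tau$ maps every $f\in P[w]$ with $\delta(f)<0$ into $\Theta P[w]$.*

*Proof.* Write $f=\sum_{j\le q}p_jw^j$ with $p_j\in P$ and $q$ minimal. If $\Theta\nmid p_q$, then $\delta(f)=q\ge0$. So $\Theta\mid p_q$, and the quadratic equation together with minimality gives $q\le1$.

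Thus $f=p+p'\eta$ with $p,p'\in P$ and $\eta=\Theta w+\Theta_1=-\Theta_0/w$. As $\delta(\eta)<0$, we get $\Theta\mid p$. Finally, $\tau(\eta)=-\Theta w$. ∎

**Proposition 4.2.** *If $k=2$, then $p$ is untwisted.*

*Proof.* Here $\delta=0$ on nonzero polynomials in $x,y,z$, so $m\ge e+r$ by (3.2). Hence $\delta(t)<0$ and $F=tu^2+\Theta_1u+\Theta_0$ over $P=\mathbb C[x,y,z,t]$. Apply Lemma 4.1 with $\Theta=t$. ∎

If $m=e$ and $(b',c')=(0,1)$, then $k=3$, and $F_j$ is homogeneous of order $3-j$ in $u,z$ with coefficients in $\mathbb C[x,y,t]$.

**Proposition 4.3.** *Suppose that $m=e$, $(b',c')=(0,1)$ and $tz^2\in F$. Suppose also that $F_0=u^2Q$, where $Q=tu+\chi z$ and $0\ne\chi\in\mathbb C[x,y]$. Then $p$ is untwisted.*

*Proof.* Put $P=\mathbb C[x,y,t,Q]$ and
$$\Theta=\chi^2Q+F_1|_{u=\chi,\ z=-t}.$$
Eliminating $z$ turns $\chi^2F$ into a quadratic polynomial in $u$ over $P$ with leading coefficient $\Theta$. Eliminating $u$ turns $t^2F$ into a quadratic polynomial in $z$ with the same leading coefficient. These polynomials present $R[1/\chi]$ over $P[1/\chi]$ and $R[1/t]$ over $P[1/t]$.

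The polynomial $\Theta$ is linear in $Q$. It is coprime to $\chi$, because modulo $\chi$ it is $t^2$ times the coefficient of $z^2$ in $F_1$, and $tz^2\in F$. So $\Theta$ is prime in $P$.

The equation $F=0$ gives $\delta(Q)\le0$, and the quadratic equation then gives $\delta(\Theta)<0$. Since $x,y,\operatorname{in}(t)$ are algebraically independent, the prime ideal $\{\delta<0\}$ of $P$ meets $\mathbb C[x,y,t]$ in zero. It has height one, so it equals $\Theta P$. Two applications of Lemma 4.1 give
$$\tau(M)\subset\Theta R[1/\chi]\cap\Theta R[1/t]=\Theta R.\qquad∎$$

### 4.2. Elliptic involution

**Lemma 4.4.** *Let $P\subset R$ be a polynomial ring generated by $t$ and two other forms, with $\delta=0$ on $P\setminus0$. Put $K=\operatorname{Frac}P$, and let $O$ be a $\mathbb C^*$-invariant $K$-rational place of $\operatorname{Frac}R$. For a prime element $\pi\in P$, let $P_\pi$ be the local ring at $(\pi)$ and put $R_\pi=R\otimes_PP_\pi$. Suppose the following.*

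1. *We have $tR\cap P=tP$, and the fibres of $\operatorname{Spec}R\to\operatorname{Spec}P$ over $t\ne0$ are curves.*
2. *Each $\operatorname{Spec}R_\pi$ is the complement of a line in a plane cubic $\mathcal C_\pi$ over $P_\pi$.*
3. *The line meets $\mathcal C_\pi$ in the section $O$, along which $\mathcal C_\pi$ is smooth over $P_\pi$, and in the zeros of a primitive irreducible quadratic form $\Psi$.*
4. *The valuation $-\delta$ is the place $\Psi=0$ of the generic fibre.*

*Then $p$ is untwisted.*

*Proof.* By (1), every height one prime of $R$ meets $P$ in a prime of height at most one. Hence $R=\bigcap R_\pi$.

Let $\Omega_\pi\subset R_\pi$ be the ring of regular functions on $\mathcal C_\pi\setminus O$. This scheme is Cohen–Macaulay, and by (3) the only point of codimension one on it outside $\operatorname{Spec}R_\pi$ is the place $\Psi=0$. Therefore
$$\Omega_\pi=\{f\in R_\pi:\delta(f)\le0\}.$$

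We now pass to a Weierstrass form. Any plane cubic over a field has trivial dualizing sheaf and only constant regular functions. So on both fibres of $\mathcal C_\pi$ we have $h^1(jO)=0$ and $h^0(jO)=j$ for $j\ge1$. Thus there are $\wp,\wp'\in\Omega_\pi$ with poles of orders exactly 2 and 3 along $O$ on both fibres. Subtracting polar parts shows that
$$\Omega_\pi=P_\pi[\wp]\oplus P_\pi[\wp]\,\wp'.$$
After completing the square, $\wp'^2\in P_\pi[\wp]$.

The ring $K[\wp]$ depends only on $O$. So the Galois involution $\tau$ over $K(\wp)$ is independent of $\pi$ and commutes with $\mathbb C^*$. It preserves each $\Omega_\pi$. In particular $\tau(M)\subset R_n$.

For $f\in M$, the norm $f\tau(f)$ lies in every $P_\pi[\wp]$ and has $\delta<0$. Let $\Theta$ generate the ideal $\{\delta<0\}$ of $K[\wp]$. A single $\wp$ serves for all but finitely many $\pi$, and $P$ is factorial. So we can scale $\Theta$ by an element of $K$ to make it primitive in every $P_\pi[\wp]$.

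By Gauss's lemma, $\Theta$ and $f\tau(f)/\Theta$ lie in every $R_\pi$, and hence in $R$. Thus $\Theta$ is a non-constant divisor of the form $f\tau(f)$, so it is a form of positive degree. A general $f\in M$ is coprime to $\Theta$. Hence $\Theta\mid\tau(f)$ for general $f\in M$, and so for all of them. ∎

**Proposition 4.5.** *Suppose that $m=e$, $(b',c')=(0,1)$ and $u\mid F_0$. Suppose also that the coefficient of $z^2$ in $F$ is $\ell_1u+\ell_0$, where $\ell_1\ne0$ and $\ell_0$ are coprime in $\mathbb C[x,y,t]$. Then $p$ is untwisted.*

*Proof.* Take $P=\mathbb C[x,y,t]$, and view $F=0$ as a cubic in the $(u,z)$-plane. The line at infinity meets it in $F_0=u\Psi=0$, where $\Psi=tu^2+\dots+\ell_1z^2$. This form is linear in $t$ with coprime coefficients, so it is irreducible.

Let $O$ be the point $u=0$ at infinity. It is a smooth point of a fibre unless $\ell_0=\ell_1=0$, which does not happen in codimension one.

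Since $x,y,\operatorname{in}(t)$ are algebraically independent, $\delta=0$ on $P\setminus0$. Since $\delta(u)=\delta(z)=1$, the place $-\delta$ lies at infinity and differs from $O$. Finally, (1) holds because $tu^3\in F$ and $F|_{t=0}$ involves $z$. ∎

### 4.3. Invisible elliptic involution

**Proposition 4.6.** *Suppose that $x,t,u,z,y$ have weights $1,2,3,4,5$, that $y^2z\in F$, and that $F_0=u^3Q$ with $Q=tu+xz$. Then $p$ is untwisted.*

*Proof.* Here $\delta(u)=\delta(y)=\delta(z)=1$, and $F_j$ has order $4-j$ in $u,y,z$ over $\mathbb C[x,t]$. After scaling $y$, the coefficient of $y^2$ is $z+\alpha xu+\chi(x,t)$. Replacing $z$ and $t$ by $z+\alpha xu$ and $t-\alpha x^2$ preserves $Q$, so we may assume $\alpha=0$.

Take $P=\mathbb C[x,t,Q]$. In $\mathbb P^3_P$ with coordinates $(\xi:u:z:y)$, consider the plane cubic
$$tu+xz=Q\xi,\qquad Qu^3+F_1+\xi F_2+\xi^2F_3+\xi^3F_4=0.$$
The complement of $\xi=0$ is $\operatorname{Spec}R$. At $O=(0:0:0:1)$, the cubic surface has tangent plane $z+\chi\xi=0$. So $O$ is a smooth point of a fibre unless $t=Q+x\chi=0$, which has codimension two.

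Outside $x=t=0$, the line $\xi=0$ has coordinates $(\lambda:y)$, where $u=x\lambda$ and $z=-t\lambda$. On it the cubic becomes $\lambda\Psi$, with
$$\Psi=x^3Q\lambda^2-ty^2+\lambda(\chi_1y+\chi_2\lambda),\qquad\chi_1,\chi_2\in\mathbb C[x,t].$$
This form is linear in $Q$ with coprime coefficients, so it is irreducible.

We have $\operatorname{in}(t)=-xz/u$, and $\operatorname{in}(Q)$ contains the term $-y^2z/u^3$. So the initial forms of $x,t,Q$ are algebraically independent, and $\delta=0$ on $P\setminus0$. As before, the place $-\delta$ lies at infinity and differs from $O$.

Over $t\ne0$, the fibres are given in the $(y,z)$-plane by equations containing $y^2z$. Modulo $t$, the elements $x$ and $Q=xz$ stay independent, since $F|_{t=0}$ involves $y$. So Lemma 4.4 applies. ∎

## 5. Proof of Main Theorem

**Theorem 5.1.** *Every singular point $p$ of $X$ is excluded or untwisted.*

The proof occupies Sections 5.1–5.4.

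### 5.1. Edge points

Here $d=b+c+r(e_1+e_2)$, $\gamma\le1$ and $\gamma(b+c)\le r$. So both left-hand sides in Corollary 3.3 are at most $r(1+e_1+e_2)$. This is at most $re_1e_2$, because $e_1,e_2\ge2$ are coprime. Hence $p$ is excluded.

From now on $p$ is a vertex. By Proposition 4.2 we may assume $k\ge3$, so that $\gamma<1$ and $c'\ge1$. Put
$$\kappa=\bar c/c',\qquad\text{so that}\qquad\gamma=\frac{\kappa}{\kappa+r}.$$
Every monomial $\mu$ in $x,y,z$ satisfies $v(\mu)\ge\gamma\deg\mu$, or equivalently $v(\mu)\ge\kappa\delta(\mu)$.

### 5.2. Vertices with $m<e$

Here $m\le e-r$ and $a=1$. By (3.2), $\gamma(e+r)\le e-r$, and hence
$$\bar b+\gamma(d-b)=r+\gamma(e+r)\le e.\tag{5.1}$$

Suppose first that $\beta=\gamma$. Then (5.1) says $\gamma d\le e$. Let $f$ be a form not divisible by $x$. Applying (F4) to $F$, $x$, $f$ and $y^c+\lambda z^b$ with $\lambda$ general gives $v(f)/\gamma\le d\deg f/e$. So $v(f)\le\deg f$, and $p$ is excluded.

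Now suppose $\beta>\gamma$, that is, $\epsilon:=\bar b-\kappa b'>0$. By Corollary 3.3 and (5.1), it remains to prove $1+\gamma(d-1)\le e$. This is equivalent to $e-\kappa k\ge1$. We have
$$e-\kappa k=(e-r-m)+(m-2\kappa)+\epsilon.$$
Both brackets are non-negative, the second because $\delta(N)\ge2$.

Assume that the sum is less than 1. Then $e=m+r$ and $m<2\kappa+1$. Moreover $\kappa$ is not an integer, so $c'\ge2$. A proper divisor of $N$ has $v<2\kappa$, and hence $\delta\le1$. Since $N$ is not a variable, this forces $N=y^2$ and $b'=1$.

The sum now equals $3\epsilon$, and $\epsilon\ge1/c'$, so $c'\ge4$. By (F1),
$$4r+\bar c\le c\le b+e+r=3r+3\bar b.$$
As $r=\bar b+\bar c$, we get $\bar c\le\bar b$. But then $\epsilon\ge\frac34\bar b$, contrary to $3\epsilon<1$. So $p$ is excluded.

### 5.3. Vertices with $m\ge e$

By Lemma 3.1(1) we may assume $u\mid F_0$.

**Lemma 5.2.** *Under these assumptions $m=e$ and $\beta>\gamma$. Moreover, for some $l$ with $b'=(l-1)c'-1$, one of the following holds:*

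*(I) $uz^l\in F_0$ and $l\bar c=e$;*

*(II) $tz^l\in F_1$, $l=r$ and $\bar c=1$.*

*Proof.* We first show that
$$1+\gamma(e+r-1)\le m.\tag{5.2}$$
This is clear if $m\ge e+r$. If $m=e$, then $N$ contains a variable with $\delta\ge1$ and at least one more factor. So $e\ge\kappa+1$, which is equivalent to (5.2).

Recall that $d=(a+b+c)+(e+r-1)$ and $\bar a+\bar b+\bar c=r+1$.

Suppose $\beta=\gamma$. The denominator of $\gamma$ divides $b$ and $c$. By (F2), $\bar a/a>\gamma$ and $F$ contains a monomial in $y,z$. This monomial has weight
$$\gamma d<r+1+\gamma(e+r-1)\le m+r,$$
so it lies in $F_0$. This contradicts $u\mid F_0$. Hence $\beta>\gamma$.

It follows that every monomial $\mu$ of degree $d$ of the shape $u^jz^l$, $u^jz^lx$ or $u^jz^ly$ satisfies
$$v(\mu)<r+1+\gamma(e+r-1-jr).\tag{5.3}$$
If such a monomial occurs in $F$, then by (5.2) it lies in $F_0$, and so $j\ge1$.

At least one of them does occur. Otherwise $F\equiv t\,h(u,z)\pmod{(x,y,t)^2}$, and $X$ is not quasi-smooth where $x=y=t=h=0$. Now (5.3) with $j\ge1$ gives $m<e+r$, so $m=e$. In particular $a=1$.

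Since $j=0$ is impossible, (F1) gives $uz^l\in F$ or $tz^l\in F$. In the first case $uz^l\in F_0$, so $l\bar c=e$. In the second case $lc=kr=b+c+r$. Then $l\bar c=\gamma(b+c+r)$ is a multiple of $r$ smaller than $2r$. As $\bar c$ is prime to $r$, we get $l=r$, $\bar c=1$ and $tz^l\in F_1$.

In both cases $lc'=k-1=b'+c'+1$. ∎

### 5.4. Cases (I) and (II)

**Either case with $b'=0$.** Then $l=2$ and $c'=1$. Let $\ell_1u+\ell_0$ be the coefficient of $z^2$ in $F$, where $\ell_1\in\mathbb C[x,y]$. In case (I), $\ell_1$ is a nonzero constant. In case (II), $\ell_0$ contains the monomial $t$. So if $\ell_1\ne0$, then $\ell_0$ and $\ell_1$ are coprime and Proposition 4.5 applies. If $\ell_1=0$, we are in case (II) and $u^2\mid F_0$, so Proposition 4.3 applies.

**Case (I) with $b'\ge1$.** Now $b,c>r$ and $\beta<\frac12$. The form $G=F|_{x=t=0}$ has degree $lc+r$. As a polynomial in $z$, it therefore has degree $l$ and leading coefficient a constant multiple of $u$. Up to constants, its irreducible factors are
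$$g_0=uz^{l_0}+\cdots\qquad\text{and}\qquad g_j=z^{l_j}+\cdots\quad(j\ge1).$$
Since $v(G)=l\bar c$, we have $v(g_j)=l_j\bar c$ for every $j$. In the notation of Corollary 3.4, $\sigma_j=\beta$ for $j\ge1$.

If $l_0=0$, then $h=u$ and $\sigma=\beta$. If $l_0\ge1$, then $h$ is constant and $\sigma_0=\beta\bigl(1+\frac r{l_0c}\bigr)<1$. Either way $p$ is excluded.

**Case (II) with $b'\ge1$.** Here $\bar b=r-1$ and $b'=(r-1)c'-1$. Write $F_0=u^iQ$ with $u\nmid Q$. The polynomial $Q|_{u=0}$ does not involve $t$. The coefficient of $t$ in $F_1|_{u=0}$ has degree $rc$ and weight $r$, so it is a nonzero constant multiple of $z^r$, because $\beta>\gamma$. By Lemma 3.1(2), we may therefore assume that $z$ divides both $Q|_{u=0}$ and $F_1|_{u=0}$.

By (F1), $y^jw\in F$ for some $j\ge2$ and some $w\in\{1,x,t,u,z\}$. We claim that $w=z$.

Suppose not. If $w\in\{1,x,t\}$, our assumptions keep this monomial out of $F_0$ and $F_1$. If $w=u$, they keep it out of $F_0$. In both cases $jb'\le k-2$, which gives
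$$(j-1)b'\le c'\qquad\text{and}\qquad\max(e,r)\ge\deg w\ge e+2r-j(r-1).$$
If $j=2$, the second inequality gives $r\ge e+2\ge4$. Then $b'\ge3c'-1$, contradicting the first. If $j\ge3$, the first forces $(r,b',c',j)=(2,1,2,3)$, and the second reads $e\ge e+1$. This proves the claim.

So $y^jz\in F$. It does not lie in $F_0$, so $jb'+c'\le k-1$. This forces $j=2$ and $b'=1$. Then $b=2r-1$, while $2b+c=d$ gives $b=e+r$. Hence $r=e+1\ge3$, and $(r-1)c'=2$ gives $r=3$, $c'=1$. The weights of $x,t,u,z,y$ are therefore $1,2,3,4,5$, and
$$F_0=u^4t+\lambda_1u^3xz+\lambda_2u^2z^2,\qquad(\lambda_1,\lambda_2)\ne(0,0).$$

If $\lambda_2=0$, Proposition 4.6 applies after scaling $z$. If $\lambda_2\ne0$, then after scaling $y$ we have
$$F|_{x=t=0}=z(y^2+\lambda_2u^2z).$$
Both factors vanish at $p$, and their numbers $\sigma_j$ are $\frac25$ and $1$. So Corollary 3.4 excludes $p$. This proves Theorem 5.1. ∎

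### 5.5. Conclusion

Let $U\to Z$ be a Mori fibre space birational to $X$, and fix a linear system on $U$ as in Theorem 1.1. Among all birational maps $X\dashrightarrow U$, choose one for which the transform $\mathcal M\subset|nA|$ has the smallest $n$.

Suppose that $(X,\frac1n\mathcal M)$ is not canonical. By Theorems 2.2 and 2.3, a non-canonical center contains a singular point $p$. By Theorem 1.2, inequality (3.1) holds at $p$. So $p$ is not excluded, and by Theorem 5.1 it is untwisted. This contradicts the minimality of $n$.

Hence the pair is canonical, and $X\cong U$ by Theorem 1.1. ∎

## 6. Epilogue

The proof needs no normal forms for the individual families, so special members do not have to be found in advance.

For example, give $x,y,u,z,t$ the weights $1,1,2,3,3$. For general forms $G_1,G_2$ of degree 8, the hypersurface
$$t(u^3+z^2+tz+t^2)+xG_1+yG_2=0$$
is a quasi-smooth member of family No. 9. Its curve $x=y=0$ is reducible although $u^3t\in F$. The table for this family in the arXiv version of [CP] does not appear to include that possibility. Here the point of index 2 is covered by Proposition 4.5, with $\ell_1$ a linear form in $x,y$.
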